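\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PL}{P_{\mathrm L}}
\newcommand{\PR}{P_{\mathrm R}}
\newcommand{\PB}{P_{\mathrm B}}
\newcommand{\PU}{P_{\mathrm U}}

\title{A Short Proof of the Dichotomy for $L_\infty$ Permutation Removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le, Shi, and Wei recently determined how few copies of a pattern $\sigma$ a
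permutation of length $n$ can have if it is $\eps$-far from being
$\sigma$-free in the $L_\infty$ earth mover's distance. For small $\eps$
and large $n$, the answer is of order $\eps n$ when $\sigma$ is one of
\[
(12),\ (21),\ (132),\ (213),\ (231),\ (312),
\]
and it is one for every other pattern of length at least two. We give a
short, self-contained proof of this dichotomy with the same constants. The
linear lower bound comes from one recursive rearrangement. The single-copy
examples come from two geometric constructions, each verified by a
pigeonhole argument.
\end{abstract}

\section{Introduction}

A removal lemma says that an object with few copies of a forbidden
substructure is close to an object with none. The model is the graph removal
lemma, proved for triangles by Ruzsa and Szemer\'edi~\cite{RS} and in general
by Alon, Duke, Lefmann, R\"odl, and Yuster~\cite{ADLRY} and by
F\"uredi~\cite{Furedi}. Such lemmas underlie one-sided property testing,
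since they guarantee that a small random sample of an object far from the
property is likely to exhibit a violation.

For permutations there are several reasonable meanings of ``close''. After
Cooper~\cite{Cooper} obtained a removal lemma from permutation regularity,
testing results were established for the rectangular distance by Hoppen,
Kohayakawa, Moreira, and Sampaio~\cite{HKMS}, for Kendall's tau distance by
Klimo\v{s}ov\'a and Kr\'al'~\cite{KK}, and for the earth mover's distance by
Fox and Wei~\cite{FW}. None of these distances notices a few badly placed
entries. Le, Shi, and Wei~\cite{LSW} considered one that does, the
\emph{$L_\infty$ earth mover's distance}
\[
\rho_\infty(\pi,\gamma)=\frac1{n-1}\min_{\theta\in S_n}\max_{1\le i\le n}
\max\bigl\{|i-\theta(i)|,\ |\pi(i)-\gamma(\theta(i))|\bigr\},
\qquad \pi,\gamma\in S_n,
\]
and solved the removal problem for it.

\subsection{Our result}

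A \emph{$\sigma$-copy} in $\pi$ is a subsequence of $\pi$ whose entries are
ordered like those of $\sigma$. Write $N_\sigma(\pi)$ for the number of such
subsequences. The permutation $\pi$ is \emph{$\sigma$-free} if it has none,
and it is \emph{$\eps$-far from being $\sigma$-free} if
$\rho_\infty(\pi,\gamma)\ge\eps$ for all $\sigma$-free $\gamma$ of the same
length. Put
\[
\mathcal E=\{(12),(21),(132),(213),(231),(312)\}.
\]
We give a new proof of the following two theorems, which together form the
dichotomy of~\cite{LSW}.

\begin{theorem}[Le, Shi, and Wei]\label{thm:linear}
Let $\sigma\in\mathcal E$, $n\ge2$, and $\eps>0$. Every $\pi\in S_n$ that is
$\eps$-far from being $\sigma$-free has $N_\sigma(\pi)\ge\eps(n-1)$. If
$\eps\le1/16$ and $n\ge1/\eps$, then some such $\pi$ has
$N_\sigma(\pi)\le6\eps n$.
\end{theorem}

\begin{theorem}[Le, Shi, and Wei]\label{thm:single}
Let $k\ge2$ and $\sigma\in S_k\setminus\mathcal E$. For each $n\ge2k$, some
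$\pi\in S_n$ has $N_\sigma(\pi)=1$ and is $1/(8k)$-far from being
$\sigma$-free.
\end{theorem}

\subsection{Proof ideas and challenges}

The lower bound in Theorem~\ref{thm:linear} is proved in~\cite{LSW} by a
sequence of rearrangements, each of which must create no copy and destroy
enough copies to pay for its displacement. We instead write down the final
$\sigma$-free permutation, and charge each pair of entries that it reverses
to a copy in the original one. No intermediate counts are needed. The
elementary move, a stable partition around one value, is also used
in~\cite{LSW}. For $(132)$, the permutation we arrive at is the canonical
sylvester word of Hivert, Novelli, and Thibon~\cite{HNT}; see also Bj\"orner
and Wachs~\cite{BW}. Our upper-bound examples are those of~\cite{LSW},
described so that $(12)$ and $(132)$ can be counted together.

Most of~\cite{LSW} is devoted to Theorem~\ref{thm:single}, and we keep its
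starting point: add line segments to the plot of $\sigma$ so that every gap
between consecutive rows or columns is occupied, but no second copy appears.
The original proof uses seven constructions, with separate arguments for two
monotone blocks, for $(31524)$, and for patterns with a point in a corner.
Its main case follows displacements as they propagate in both coordinates,
past zero, one, or two internal segments. We need two constructions and two
new observations.

First, suppose that the first and last entries of $\sigma$ are not
consecutive in value, and that the smallest and largest entries are not
consecutive in position. Here we use the four boundary segments
of~\cite[Subsection~4.4]{LSW}, trimmed slightly differently. The observation
is that counting rows alone rules out a second copy, whether or not $\sigma$
has a point in a corner.

In the remaining case we may assume $\sigma(k)=\sigma(1)+1$. The difficulty
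in~\cite{LSW} is that the segments above and below the plot give a competing
copy room to shift vertically. We dispense with those segments. Instead, one
long increasing segment, placed between the heights $\sigma(1)$ and
$\sigma(k)$, crosses all column gaps but the outer two. Steep lines through
the first and last points take care of those two gaps and of the other rows.
Counting rows again settles uniqueness. If $\sigma$ has a point in a corner,
one more short segment is needed, which we adapt
from~\cite[Subsection~4.3]{LSW}.

Fact~\ref{fact:separation} and Claim~\ref{clm:boundary} below are also
from~\cite{LSW}. We include their short proofs, so no outside result is used.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes terminology. Theorem~\ref{thm:linear} is
proved in Section~\ref{sec:linear}, and Theorem~\ref{thm:single} in
Section~\ref{sec:single}.

\section{Definitions and preliminaries}\label{sec:prelim}

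The coordinates of $p\in\RR^2$ are $p_x$ and $p_y$, and we call $p_y$ its
\emph{height}. Words such as ``above'' and ``northeast'' always refer to
strict inequalities. A set is \emph{increasing} if, of any two of its points,
one is northeast of the other, and \emph{decreasing} if one is southeast of
the other.

The \emph{plot} of $\sigma\in S_k$ is $\Sigma=\{(i,\sigma(i)):1\le i\le k\}$.
Its \emph{stripes} are the $2k-2$ sets
\[
H_i=\RR\times(i,i+1),\qquad V_i=(i,i+1)\times\RR\qquad(1\le i\le k-1).
\]
Conversely, a finite set $\Pi\subset\RR^2$ with distinct $x$-coordinates and
distinct $y$-coordinates \emph{represents} the permutation obtained by
replacing coordinates with their ranks.

\begin{definition}
An \emph{embedding} of $\Sigma$ in a set $D\subseteq\RR^2$ is a map
$\varphi:\Sigma\to D$ such that $p_x<q_x$ implies
$\varphi(p)_x<\varphi(q)_x$, and $p_y<q_y$ implies
$\varphi(p)_y<\varphi(q)_y$.
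\end{definition}

If $\Pi$ represents $\pi$, then the embeddings of $\Sigma$ in $\Pi$
correspond bijectively to the $\sigma$-copies in $\pi$. An embedding that
maps a subset of $\Sigma$ into itself fixes that subset pointwise.

The eight symmetries of the square act on plots. They preserve $\rho_\infty$,
and they preserve $N_\sigma(\pi)$ when applied to both $\sigma$ and $\pi$.
Thus we may always replace $\sigma$ by one of its images. The set
$\mathcal E$ is the union of the orbits of $(12)$ and $(132)$.

\begin{fact}[cf.~{\cite[Fact~2.4]{LSW}}]\label{fact:separation}
Let $\Pi\supseteq\Sigma$ represent $\pi\in S_n$. If each stripe contains at
least $m$ points of $\Pi$ and $m+1\ge2\eps(n-1)$, then $\pi$ is $\eps$-far
from being $\sigma$-free.
\end{fact}

\begin{proof}
In the plot of $\pi$, the points that come from $\Sigma$ are pairwise at
least $2\eps(n-1)$ apart in each coordinate. If
$\rho_\infty(\pi,\gamma)<\eps$, then some matching with the plot of $\gamma$
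changes every coordinate by less than $\eps(n-1)$. It preserves both orders
on these points, so $\gamma$ contains $\sigma$.
\end{proof}

\section[O(n) cases]{$O(n)$ cases}\label{sec:linear}

By symmetry, we may assume in this section that $\sigma$ is $(12)$ or
$(132)$.

\begin{lemma}\label{lem:sort}
Every sequence $w$ of distinct integers has a $\sigma$-free rearrangement
$w'$ with the following property: any two entries that appear in opposite
orders in $w$ and $w'$ are the first two entries of a $\sigma$-copy in $w$.
\end{lemma}

\begin{proof}
For $(12)$, sort $w$ in decreasing order. For $(132)$, we use induction on
the length, the empty sequence being trivial. Let $z$ be the last entry of
$w$, and let $w_>$ and $w_<$ be the subsequences of entries greater than $z$
and less than $z$. Concatenate their rearrangements to form
\[
w'=(w_>)'\,(w_<)'\,z.
\]

Suppose that $a,c,b$ appear in this order in $w'$, with $a<b<c$. If $a$ is in
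the first block, then $b,c>z$, so all three are in that block. Otherwise $a$
and $c$ are in the second block, and so is $b$, because $b<c<z$. Both blocks
are $(132)$-free, so neither case can occur.

Now take two entries whose order is reversed. Neither of them is $z$. If they
belong to the same block, the induction hypothesis applies. If not, the
larger one comes first in $w'$. Hence the smaller one comes first in $w$,
where the two form a $(132)$-copy with $z$.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:linear}}

Let $\pi'$ be the rearrangement of $\pi$ given by Lemma~\ref{lem:sort}. A
copy determines its first two entries, so at most $N_\sigma(\pi)$ pairs are
reversed. The position of an entry changes by at most the number of reversed
pairs containing it. Matching equal values therefore gives
$(n-1)\rho_\infty(\pi,\pi')\le N_\sigma(\pi)$. Since $\pi'$ is $\sigma$-free,
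the left side is at least $\eps(n-1)$.\qed

\subsection[Upper-bound construction]{An upper-bound construction with
$O(\eps n)$ copies}

Let $\eps\le1/16$ and $n\ge1/\eps$, and put $d=\lceil2\eps(n-1)\rceil$. Then
$4(d-1)<n/2\le n-3$.

\begin{construction}
Obtain an $n$-point set $\Pi$ from $\Sigma$ by adding points of the line
$x+y=2$. Take $d-1$ points with $x$-coordinate in each of the intervals
$(-1,0)$, $(0,1)$, $(1,2)$, $(2,3)$, and take the rest with $x>3$.
\end{construction}

Each stripe contains $d-1$ points. By Fact~\ref{fact:separation}, the
permutation $\pi$ represented by $\Pi$ is $\eps$-far from being
$\sigma$-free.

In any $\sigma$-copy, all later points are northeast of the first. The points
of $\Pi$ off the line are those of $\Sigma\setminus\{(1,1)\}$, and no point
of $\Pi$ is northeast of any of them. So the first point of a copy is on the
line, the others are off it, and hence the others form
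$\Sigma\setminus\{(1,1)\}$. The first point must then satisfy $x<2$ and
$y<2$, that is, $0<x<2$. It follows that
\[
N_\sigma(\pi)=2d-1<4\eps n+1\le6\eps n,
\]
which finishes the proof of Theorem~\ref{thm:linear}.\qed

\section[O(1) cases]{$O(1)$ cases}\label{sec:single}

We derive Theorem~\ref{thm:single} from a statement about segments. All our
segments have positive length and are neither horizontal nor vertical.

\begin{theorem}\label{thm:geometric}
Let $k\ge3$ and $\sigma\in S_k\setminus\mathcal E$. There is a set $D$,
consisting of $\Sigma$ and finitely many segments, such that every stripe
meets one of the segments and the identity is the only embedding of $\Sigma$
in $D$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:single} from
Theorem~\ref{thm:geometric}]
Note that $k\ge3$, since $S_2\subseteq\mathcal E$. Let $n\ge2k$ and
$m=\lfloor(n-k)/(2k-2)\rfloor$. Add $n-k$ points of $D$ to $\Sigma$ one at a
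time, taking at least $m$ from each stripe and never repeating an $x$- or
$y$-coordinate. This is possible because each stripe contains a subsegment of
$D$. The resulting set represents a permutation with exactly one
$\sigma$-copy. As
\[
m+1>\frac{n-k}{2k-2}\ge\frac n{4k}>2\cdot\frac1{8k}\cdot(n-1),
\]
Fact~\ref{fact:separation} shows that it is $1/(8k)$-far from being
$\sigma$-free.
\end{proof}

It remains to prove Theorem~\ref{thm:geometric}. Following~\cite{LSW}, denote
the leftmost, rightmost, bottom, and top points of $\Sigma$ by
\[
L=(1,\ell),\qquad R=(k,r),\qquad B=(b,1),\qquad U=(u,k).
\]
These four points need not be distinct. Say that a set \emph{opposes the left
side} if it is increasing and the two leftmost points of $\Sigma$ form a
decreasing pair, or it is decreasing and they form an increasing pair.
Opposing the right, bottom, or top side is defined in the same way, using the
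two points of $\Sigma$ nearest to that side.

\begin{claim}[cf.~{\cite[Claim~4.3]{LSW}}]\label{clm:boundary}
Let $X$ be the part of a set $D$ lying in a half-plane $\{x<t\}$ or
$\{x\le t\}$. If $X$ opposes the left side, then an embedding of $\Sigma$ in
$D$ maps no point other than $L$ into $X$. The corresponding statements hold
for $R$, $B$, and $U$.
\end{claim}

\begin{proof}
Otherwise the two leftmost points of $\Sigma$ are both mapped into $X$, which
has no pair of their type.
\end{proof}

\subsection{Patterns where both boundary gaps are at least two}
\label{subsec:wide}

Assume that $|\ell-r|\ge2$ and $|b-u|\ge2$.

\begin{construction}\label{con:wide}
The number $c=(\ell+r)/2$ cuts $(1,k)$ into two open intervals. Let $J_\ell$
be the one whose closure contains $\ell$, and let $J_r$ be the other.
Likewise, let $(b+u)/2$ cut $(1,k)$ into $I_b$ and $I_u$. Choose open
diagonals of four rectangles,
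\[
\PL\subset(0,1)\times J_r,\quad
\PR\subset(k,k+1)\times J_\ell,\quad
\PB\subset I_u\times(0,1),\quad
\PU\subset I_b\times(k,k+1),
\]
so that they oppose the left, right, bottom, and top sides, respectively. Set
$D=\Sigma\cup\PL\cup\PR\cup\PB\cup\PU$; see Figure~\ref{fig:constructions}.
\end{construction}

Every $H_i$ meets $\PL\cup\PR$, and every $V_i$ meets $\PB\cup\PU$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.62,font=\small]
 \begin{scope}
  \draw[gray!45] (1,1) grid (5,5);
  \draw[blue,very thick] (0,5)--(1,3) (5,3)--(6,1) (1,0)--(3,1) (3,5)--(5,6);
  \foreach \x/\y in {1/2,2/5,3/3,4/1,5/4} \fill[red] (\x,\y) circle (3pt);
  \node[blue] at (0,3.7) {$\PL$};
  \node[blue] at (6.1,2.3) {$\PR$};
  \node[blue] at (2.6,.2) {$\PB$};
  \node[blue] at (3.5,5.85) {$\PU$};
  \node at (3,-.9) {$(25314)$};
 \end{scope}
 \begin{scope}[xshift=8.3cm]
  \draw[gray!45] (1,1) grid (5,5);
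  \draw[blue,very thick] (.4,0)--(.8,2) (1.2,4)--(1.6,6)
    (5.8,0)--(5.2,3) (4.8,5)--(4.6,6) (2,3)--(4,4);
  \foreach \x/\y in {1/3,2/1,3/5,4/2,5/4} \fill[red] (\x,\y) circle (3pt);
  \node[blue] at (.85,5.5) {$\PL$};
  \node[blue] at (6.1,1.7) {$\PR$};
  \node[blue] at (3.55,3.35) {$M$};
  \node at (3,-.9) {$(31524)$};
 \end{scope}
 \begin{scope}[xshift=16.6cm]
  \draw[gray!45] (1,1) grid (5,5);
  \draw[blue,very thick] (.8,2)--(0,6) (4.6,0)--(4.8,1)
    (5.2,3)--(5.8,6) (2,1)--(4,2) (1,2)--(2,3);
  \foreach \x/\y in {1/1,2/5,3/4,4/3,5/2} \fill[red] (\x,\y) circle (3pt);
  \node[blue] at (.75,5.6) {$\PL$};
  \node[blue] at (6.1,4.2) {$\PR$};
  \node[blue] at (3.55,1.35) {$M$};
  \node[blue] at (2.3,2.5) {$Q$};
  \node at (3,-.9) {$(15432)$};
 \end{scope}
\end{tikzpicture}
\caption{Construction~\ref{con:wide} (left) and Construction~\ref{con:tight}
(middle and right). The plot $\Sigma$ is red and the added segments are blue.}
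\label{fig:constructions}
\end{figure}

\begin{lemma}\label{lem:wide}
The identity is the only embedding of $\Sigma$ in the set $D$ of
Construction~\ref{con:wide}.
\end{lemma}

\begin{proof}
By Claim~\ref{clm:boundary}, only $L$ can be mapped into $\PL$ and only $U$
into $\PU$. Suppose that an embedding $\varphi$ is not the identity, so that
its image meets one of the four segments. The construction commutes with the
symmetries of the square. We may therefore assume that this segment is $\PL$
and that $\ell<r$. Then $\varphi(L)_y>c\ge\ell+1$.

Consider the points of $\Sigma$ of heights $\ell+1,\ldots,k-1$. Their images
are above $\varphi(L)$, so they miss $\PR$ and $\PB$, which lie below height
$c$. They also miss $\PL$ and $\PU$, because neither $L$ nor $U$ is among
these points. The images thus belong to $\Sigma$ and have heights in
$\{\ell+2,\ldots,k\}$. There are just enough such heights, so the point of
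height $j$ is mapped to the point of height $j+1$ for
$\ell+1\le j\le k-1$.

Since $\ell+1\le r-1\le k-1$, the point $p\in\Sigma$ of height $r-1$
satisfies $\varphi(p)=R$. Now $R$ is northeast of $p$, so $\varphi(R)$ is
northeast of $R$. This is impossible: the only points of $D$ to the right of
$R$ are those of $\PR$, and they lie below $R$.
\end{proof}

\subsection{Patterns with a boundary gap of size one}\label{subsec:tight}

Now assume that $|\ell-r|=1$ or $|b-u|=1$. The patterns $(123)$ and $(321)$
belong to Subsection~\ref{subsec:wide}, so $k\ge4$. By symmetry we may take
$r=\ell+1$. A half-turn replaces $(\ell,r)$ by $(k+1-r,k+1-\ell)$, so we may
also take $r<k$.

\begin{construction}\label{con:tight}
Let $D=\Sigma\cup M\cup\PL\cup\PR\cup Q$, where the pieces are as follows.
\begin{itemize}[leftmargin=2em]
\item $M$ is the open segment from $(2,\ell)$ to $(k-1,r)$.
\item Take the line through $L$ of slope $k$ or $-k$ that opposes the left
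side. The set $\PL$ consists of its points with $0<y<k+1$ and $|y-\ell|>1$.
\item Take the line through $R$ of slope $k$ or $-k$ that opposes the right
side. The set $\PR$ consists of its points with $0<y<k+1$ and $|y-r|>1$.
\item $Q$ is empty if $\ell\ge2$. If $\ell=1$, then $Q$ is the open segment
from $(1,k+2)$ to $(2,k+1)$ when $\sigma(2)<k$, and from $(1,2)$ to $(2,3)$
when $\sigma(2)=k$.
\end{itemize}
\end{construction}

The choice of slopes gives $\PL\subset\{0<x<2\}$ and
$\PR\subset\{k-1<x<k+1\}$. Hence
\begin{equation}\label{eq:sides}
D\cap\{x<2\}=\{L\}\cup\PL\cup Q,\qquad D\cap\{x>k-1\}=\{R\}\cup\PR.
\end{equation}
Moreover, the set
\begin{equation}\label{eq:band}
W=D\cap\{\ell\le y\le r\}=\{L\}\cup M\cup\{R\}
\end{equation}
is increasing.

Every stripe meets a segment. Indeed, $M$ meets $H_\ell$ and
$V_2,\ldots,V_{k-2}$. The horizontal stripes above $H_\ell$ meet $\PL$, and
those below it meet $\PR$. Since $2\le r<k$, the set $\PR$ has points both
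above and below $R$, hence on both sides of $x=k$, so it meets $V_{k-1}$. In
the same way $\PL$ meets $V_1$ if $\ell\ge2$. If $\ell=1$, then
$Q\subset V_1$.

\begin{lemma}\label{lem:tight}
The identity is the only embedding of $\Sigma$ in the set $D$ of
Construction~\ref{con:tight}.
\end{lemma}

\begin{proof}
Fix an embedding $\varphi$, and call the points of $\Sigma\setminus\{L,R\}$
\emph{inner}.

\begin{claim}\label{clm:sides}
No point other than $L$ is mapped into $\{x<2\}$, and no point other than $R$
is mapped into $\{x>k-1\}$.
\end{claim}

\begin{proof}
By \eqref{eq:sides} and Claim~\ref{clm:boundary}, the second assertion holds,
and so does the first if $\ell\ge2$.

Let $\ell=1$, so that $r=2$, and let $S=(2,\sigma(2))$. It suffices to show
that $\varphi(S)_x\ge2$. Here $\PL$ is decreasing and lies above $L$, so
$\{L\}\cup\PL=D\cap\{x\le1\}$. Claim~\ref{clm:boundary} keeps $\varphi(S)$
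out of this set. Suppose, then, that $\varphi(S)\in Q$.

If $\sigma(2)<k$, then $U$ is northeast of $S$. But no point of $D$ is
northeast of $\varphi(S)$, since $Q$ is decreasing and lies above the rest
of $D$.

If $\sigma(2)=k$, let $T=(k-1,\sigma(k-1))$, which differs from $S$ because
$k\ge4$. The decreasing pair $T,R$ lies southeast of $S$ and above $L$. Its
image is southeast of $\varphi(S)$, so it misses both $\PL$ and the
increasing segment $Q$. Its image also lies in $\{1<y<3\}$, because
$\varphi(S)_y<3$ and $\varphi(L)$, being in $\{L\}\cup\PL\cup Q$, has height
at least $1$. As $\PR$ avoids $\{1<y<3\}$, the pair is mapped into
$M\cup\{R\}$, which is increasing. This is again a contradiction.
\end{proof}

In particular, each inner point is mapped to an inner point or into $M$.

\begin{claim}\label{clm:band}
Both $\varphi(L)$ and $\varphi(R)$ belong to $W$.
\end{claim}

\begin{proof}
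If $\varphi(R)_y\ge r+1$, then the $k-r\ge1$ points of $\Sigma$ above $R$,
all of them inner, are mapped into the $k-r-1$ points of $\Sigma$ above
height $r+1$. This is impossible. The points of $D$ with $r<y<r+1$ lie in
$\PL\cup Q$, which does not contain $\varphi(R)$ by Claim~\ref{clm:sides}.
Thus $\varphi(R)_y\le r$.

Similarly, $\varphi(L)_y>\ell-1$. For $\ell=1$ this holds because
$D\subset\{y>0\}$. For $\ell\ge2$, its failure would send the $\ell-1$ inner
points below $L$ into the $\ell-2$ points of $\Sigma$ below height $\ell-1$.
The points of $D$ with $\ell-1<y<\ell$ lie in $\PR$, which does not contain
$\varphi(L)$. Altogether, $\ell\le\varphi(L)_y<\varphi(R)_y\le r$.
\end{proof}

Since $r=\ell+1$, every inner point is either below $L$ or above $R$, and so
forms a decreasing pair with one of them. The set $W$ is increasing and
contains $\varphi(L)$ and $\varphi(R)$. Hence no inner point is mapped into
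$W$, and in particular none is mapped into $M$. It follows that $\varphi$
maps the set of inner points into itself, and therefore fixes each of them.
Finally, $\varphi(L)$ is a point of $W$ to the left of $x=2$, and
$\varphi(R)$ is a point of $W$ to the right of $x=k-1$. By \eqref{eq:band},
these points are $L$ and $R$.
\end{proof}

Lemmas~\ref{lem:wide} and~\ref{lem:tight} cover all patterns of length at
least three outside $\mathcal E$. This proves Theorem~\ref{thm:geometric},
and with it Theorem~\ref{thm:single}.

\end{document}
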